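\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tsq}{\Theta^{[2]}}

\begin{document}
\title[Anisotropy over algebraically closed fields]{On anisotropy of simplicial spheres over algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anisotropy theorems of Papadakis--Petrotou and Karu--Xiao concern the Stanley-Reisner ring of a mod $2$ homology sphere of dimension $n-1$, divided by $n$ linear parameters whose coefficients are the variables of a rational function field. We first show that these theorems remain true when $\lfloor n/2\rfloor$ of the parameters have constant coefficients in general position. This number is optimal for even $n$. Our main result dispenses with the function field altogether: for general parameters over an algebraically closed field, no nonzero element of degree $m\leq (n+1)/4$ has square zero. This holds in characteristics $0$ and $2$, and for each sphere in all but finitely many other characteristics. The bound on $m$ cannot be raised above $n/3$, and we reach $n/3$ for strongly edge decomposable spheres.
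\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{StanleyHL} derived McMullen's conditions on the face numbers of a simplicial polytope from the Hard Lefschetz theorem. For a simplicial sphere $\Delta$ that is not the boundary of a polytope, convexity has to be replaced by genericity \cite{Adiprasito, PP}. Suppose that $\Delta$ has dimension $n-1$ and vertices $1,\ldots,N$. One divides the Stanley-Reisner ring $\cA(\Delta)$ by linear parameters
\[ \theta_i = a_{i,1}x_1+\cdots+a_{i,N}x_N, \qquad i=1,\ldots,n,\]
to obtain the cohomology ring $H(\Delta)$. With $l=x_1+\cdots+x_N$, the space $H^m(\Delta)$ for $m\leq n/2$ carries the quadratic form
\[ Q_l(g)=l^{n-2m}g^2\]
with values in the one-dimensional space $H^n(\Delta)$. If these forms are anisotropic, then $l$ is a Lefschetz element. Papadakis and Petrotou \cite{PP} discovered anisotropy in characteristic $2$. The following version, which covers all degrees and the field $\QQ$, is due to Karu and Xiao \cite[Theorems 1.2 and 1.3]{KX}.

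\begin{theorem}[Papadakis, Petrotou; Karu, Xiao] \label{thm-KX}
Let $\Delta$ be a homology sphere of dimension $n-1$ over $\FF_2$. Let $k$ be $\QQ$ or a field of characteristic $2$, let the $a_{i,j}$ be indeterminates, and define $H(\Delta)$ over $K=k(a_{i,j})$. Then $Q_l$ is anisotropic on $H^m(\Delta)$ for all $m\leq n/2$. In particular, $g^2\neq 0$ for every nonzero $g\in H^m(\Delta)$.
\end{theorem}

In characteristic $2$ the theorem has been extended to pseudo-manifolds and cycles \cite{APP, KX} and to $F$-pure Gorenstein rings \cite{AKOPP2}. Karu, Larson and Stapledon \cite{KLS} treat $p$-th powers in characteristic $p$, and all powers in characteristic $0$ for integral homology spheres. Adiprasito, Hou, Kiyohara, Koizumi and Stephenson \cite{AHKKS} show that anisotropy survives when the columns of $(a_{i,j})$ are generic points of the moment curve. A topological interpretation of the middle form, and the role of $2$-torsion, are explained in \cite{AH}.

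All these anisotropy theorems are statements about elements that are defined over a field of rational functions. They do not pass to algebraic extensions of that field, and so they say nothing about square-zero elements for general parameters over $\CC$. In this article we ask how much of the function field is needed.

Our first result is that half of the parameters may be constant. Let $s=\lfloor n/2\rfloor$. We say that points $p_1,\ldots,p_N\in k^s$ are \emph{in general position on $\Delta$} if they are linearly independent on every face with $s$ vertices and affinely independent on every face with $s+1$ vertices.

\begin{theorem} \label{thm-half}
Let $\Delta$ be a homology sphere of dimension $n-1$ over $\FF_2$ and let $k$ be a field. Suppose that $\theta_1,\ldots,\theta_s$ have coefficients in $k$, and put $p_j=(a_{1,j},\ldots,a_{s,j})$. Let the $a_{i,j}$ with $i>s$ be indeterminates, and define $H(\Delta)$ over $K=k(a_{i,j} : i>s)$. Assume one of the following.
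\begin{enumerate}
\item The field $k$ has characteristic $2$, and the $p_j$ are in general position on $\Delta$.
\item The field $k$ has characteristic $0$, the coordinates of the $p_j$ lie in a valuation ring of $k$ with residue characteristic $2$, and the reductions of the $p_j$ are in general position on $\Delta$.
\end{enumerate}
Then $Q_l$ is anisotropic on $H^m(\Delta)$ for all $m\leq n/2$.
\end{theorem}

One recovers Theorem~\ref{thm-KX} by adjoining the coefficients of $\theta_1,\ldots,\theta_s$ to the ground field, using the $2$-adic Gauss valuation in the case of $\QQ$. But now $k$ may also be algebraically closed, and the constants may be explicit. For instance, $p_j=(t_j,t_j^2,\ldots,t_j^s)$ is allowed if the $t_j$ are distinct nonzero elements of a field of characteristic $2$, or distinct roots of unity of odd order in $\CC$. For even $n$, part (1) is false with $s+1$ constant parameters, however they are chosen (Corollary~\ref{cor-sharp}).

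Our main result uses no indeterminates at all. Over an algebraically closed field every quadratic form in two or more variables is isotropic. What can survive is therefore the last assertion of Theorem~\ref{thm-KX}, the anisotropy of the quadratic map
\[ H^m(\Delta)\longrightarrow H^{2m}(\Delta),\qquad g\longmapsto g^2.\]

\begin{theorem} \label{thm-main}
Let $\Delta$ be a homology sphere of dimension $n-1$ over $\FF_2$. There is a polynomial $P\in\ZZ[a_{i,j}]$, not divisible by $2$, with the following property. Let $k$ be any field and let $\theta_1,\ldots,\theta_n$ be linear forms over $k$ on whose coefficients $P$ does not vanish. Then they form a system of parameters, and
\[ g^2\neq 0 \quad\text{for all nonzero $g\in H^m(\Delta)$ with $m\leq \frac{n+1}{4}$.}\]
Moreover, $P$ can be chosen to remain nonzero modulo $2$ after the substitution $a_{i,j}=t_j^{i-1}$, where $t_1,\ldots,t_N$ are indeterminates.
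\end{theorem}

Only finitely many primes divide $P$, and the condition $P\neq 0$ is unaffected by field extensions. This gives the following.

\begin{coro} \label{cor-main}
For every homology sphere $\Delta$ of dimension $n-1$ over $\FF_2$ there is a finite set $E$ of odd primes such that the following holds for every field $k$ whose characteristic is not in $E$. The ring $H(\Delta)$ has no nonzero square-zero element of degree $m\leq (n+1)/4$ when it is defined
\begin{enumerate}
\item over the algebraic closure $\overline{k}$, by parameters from a nonempty Zariski open set, or
\item over an arbitrary extension of $k(a_{i,j})$, by the generic parameters.
\end{enumerate}
\end{coro}

Part (2) is of interest even over $k(a_{i,j})$ itself. In odd characteristic $p$ the theorem of \cite{KLS} yields $g^2\neq0$ for $m\leq n/p$, which is an empty range of positive degrees once $p>n$.

A count of equations shows that the bound $(n+1)/4$ cannot be raised above $n/3$ (Corollary~\ref{cor-sharp}). Thus Theorem~\ref{thm-main} gives the exact range of degrees for $n\leq 5$ and $n=7,8,11$. We expect that $n/3$ is the correct bound for all homology spheres over $\FF_2$, but we have not been able to prove this. The first open case is $n=6$, $m=2$. We do obtain the full range, in every characteristic, for the strongly edge decomposable spheres of Nevo \cite{Nevo}. This class contains Kalai's squeezed spheres \cite{Murai}, so it realizes every $h$-vector of a simplicial polytope.

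\begin{theorem} \label{thm-sed}
Let $k$ be an algebraically closed field and $\Delta$ a strongly edge decomposable sphere of dimension $n-1$. For general parameters over $k$ and a general linear form $\ell$, we have $\ell^{n-3m}g^2\neq 0$ for all nonzero $g\in H^m(\Delta)$ with $m\leq n/3$.
\end{theorem}

\subsection{Outline of the article}
In characteristic $2$, anisotropy of the squaring map over $K$ means that the squares of a basis of $H^m(\Delta)$ are linearly independent over the subfield of squares $K^2$. Anisotropy over $\overline{K}$ means that they are independent over $K$. To pass from the first statement to the second, we show that the space of linear relations among these squares is closed under the derivations of $K$. The obstruction to this lies in $H^{2m-1}(\Delta)^n$. The derivations $x_j\partial/\partial x_j$ impose linear equations on the obstruction, and on the moment curve these equations become triangular with a Lefschetz operator on the diagonal.

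Section~\ref{sec-SR} fixes notation. In Section~\ref{sec-half} we prove two lemmas about square roots and deduce Theorem~\ref{thm-half} in characteristic $2$. Section~\ref{sec-moment} contains the argument just described. In Section~\ref{sec-special} we move to other characteristics and finish the proofs of Theorems~\ref{thm-half} and~\ref{thm-main}. The upper bounds and Theorem~\ref{thm-sed} are proved in Section~\ref{sec-range}.

\section{Stanley-Reisner rings} \label{sec-SR}

A simplicial complex $\Delta$ of dimension $n-1$ is a homology sphere over a field if the link of each face $\tau$, including the empty one, has the reduced homology of a sphere of dimension $n-1-|\tau|$ with coefficients in that field. Here $|\tau|$ is the number of vertices of $\tau$. The condition depends only on the characteristic. Unless stated otherwise, $\Delta$ is a homology sphere over $\FF_2$ and $n\geq 1$.

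For a set of vertices $\tau$ we write $x_\tau=\prod_{j\in\tau}x_j$. Let $I_\Delta$ be the ideal generated by the $x_\tau$ with $\tau\notin\Delta$. Given a commutative ring $B$ and linear forms $\theta_1,\ldots,\theta_n$ over $B$, put
\[ \cA_B=B[x_1,\ldots,x_N]/I_\Delta,\qquad \Theta=(\theta_1,\ldots,\theta_n)\subset \cA_B,\qquad H_B=\cA_B/\Theta.\]
Superscripts denote graded pieces. We drop $B$ when it is clear, and we write $\cA(\Delta)$, $H(\Delta)$ when several complexes are involved.

We use the following standard facts over a field \cite[Chapters II and III]{StanleyBook}. The ring $\cA$ has Krull dimension $n$, and its multiplicity is the number of facets of $\Delta$. The $\theta_i$ form a system of parameters if and only if the maximal minors of $(a_{i,j})$ indexed by facets are nonzero. In that case $H^d$ is spanned by the $x_\tau$ with $\tau\in\Delta$ and $|\tau|=d$. If moreover $\Delta$ is a homology sphere over the field, then $\cA$ is Cohen-Macaulay and $H$ is Gorenstein with socle degree $n$. The dimensions $h_d=\dim H^d$ then depend only on $\Delta$, they satisfy $h_d=h_{n-d}$, and their sum is the number of facets.

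\begin{lemma} \label{lem-duality}
Let $\theta_1,\ldots,\theta_n$ be a system of parameters over a field of characteristic $2$. Let $g\in H^d$ and $d+e\leq n$. If $x_\tau g=0$ for all faces $\tau$ with $|\tau|=e$, then $g=0$.
\end{lemma}

\begin{proof}
The element $g$ annihilates $H^e$. Since $H$ is generated in degree one, it annihilates $H^{n-d}$. Now apply Poincar\'e duality.
\end{proof}

\section{Anisotropy with constant parameters} \label{sec-half}

In this section $K$ is a field of characteristic $2$, with subfield of squares $K^2$, and $\theta_1,\ldots,\theta_n$ is a system of parameters for $\cA=\cA_K$.

\subsection{Square roots}
Consider the ideal $\Tsq=(\theta_1^2,\ldots,\theta_n^2)$ of $\cA$. Clearly
\begin{equation} \label{eq-product}
\theta_1\theta_2\cdots\theta_n\cdot\Theta\subset\Tsq.
\end{equation}
The use of this inclusion together with Frobenius splitting to prove anisotropy comes from the work of Adiprasito, Katz, Oba, Papadakis and Petrotou \cite{AKOPP1, AKOPP2}. The idea of differentiating with respect to the coefficients of the parameters goes back to \cite{PP}.

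A derivation of $K$ acts on $\cA$ through the coefficients of the monomials. Every derivation of $\cA$ commutes with multiplication by squares, and in particular it preserves $\Tsq$.

\begin{lemma} \label{lem-root}
Let $\mu_1,\ldots,\mu_e$ be linear forms whose coefficient matrix has a nonzero determinant on each face with $e$ vertices. Let $g\in\cA^d$, where $d+e\leq n$. If
\[ g^2x_\tau\,\mu_1\cdots\mu_e\in\Tsq \]
for all faces $\tau$ with $|\tau|=e$, then $g\in\Theta$.
\end{lemma}

\begin{proof}
Choose a $K^2$-linear map $\pi:K\to K^2$ with $\pi(1)=1$. Define an additive map $C$ on $K[x_1,\ldots,x_N]$ by
\[ C(cx^\alpha)=\begin{cases} \sqrt{\pi(c)}\,x^{\alpha/2} & \text{if all entries of $\alpha$ are even,}\\ 0 & \text{otherwise.}\end{cases}\]
Since $\alpha$ and $\alpha/2$ have the same support, $C$ preserves $I_\Delta$ and acts on $\cA$. We have $C(u^2w)=u\,C(w)$, because both sides are additive in $u$ and in $w$, and they agree when $u$ and $w$ are scalar multiples of monomials. Hence $C(\Tsq)\subset\Theta$.

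Fix a face $\tau$ with $|\tau|=e$. If $x^\beta$ has degree $e$ and all exponents of $x_\tau x^\beta$ are even, then $x^\beta=x_\tau$. The coefficient of $x_\tau$ in $\mu_1\cdots\mu_e$ is a permanent, which in characteristic $2$ is the determinant $\delta\neq0$ from the hypothesis. Therefore
\[ x_\tau g=C\big(\delta^{-1}g^2x_\tau\,\mu_1\cdots\mu_e\big)\in\Theta,\]
and Lemma~\ref{lem-duality} applies.
\end{proof}

The second lemma is an elementary case of Cartier descent. It will be used in Sections~\ref{sec-moment} and~\ref{sec-range}.

\begin{lemma} \label{lem-descent}
Let $K=k(z_1,\ldots,z_M)$ be a field of rational functions over a perfect field $k$ of characteristic $2$. Let $V\subset K^{\oplus h}$ be a nonzero subspace that is preserved by all $\partial/\partial z_i$. Then $V$ contains a nonzero vector whose entries are squares.
\end{lemma}

\begin{proof}
Take a nonzero $c\in V$ of minimal support, scaled so that one entry is $1$. Each $\partial c/\partial z_i$ lies in $V$ and has smaller support, so it is zero. The square-free monomials in the $z_i$ form a basis of $K$ over $k(z_1^2,\ldots,z_M^2)=K^2$, from which one sees that the common kernel of the $\partial/\partial z_i$ is $K^2$.
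\end{proof}

\subsection{Proof of Theorem~\ref{thm-half} in characteristic $2$}
We keep the notation of the theorem and put $r=n-s=\lceil n/2\rceil$. On each facet the first $s$ rows of $(a_{i,j})$ are linearly independent and the other $r$ rows are generic. Hence the $\theta_i$ form a system of parameters.

\begin{lemma} \label{lem-half}
Let $w\in\cA^d$. Suppose that either $2d=n$ and $w^2\in\Theta$, or $2d<n$ and $lw^2\in\Theta$. Then $w\in\Theta$.
\end{lemma}

\begin{proof}
Let $\mu_1,\ldots,\mu_e$ be the list $\theta_1,\ldots,\theta_s$ in the first case, and the list $l,\theta_1,\ldots,\theta_s$ in the second. These forms have coefficients in $k$, and by general position they satisfy the determinant condition of Lemma~\ref{lem-root}. In the first case $d=e=r$. In the second case $e=s+1$ and $d\leq r-1$. So in both cases $e\geq r$ and $d+e\leq n$. By (\ref{eq-product}),
\[ w^2\,\mu_1\cdots\mu_e\,\theta_{s+1}\cdots\theta_n\in\Tsq.\]

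Let $\tau$ be a face with $e$ vertices and choose $r$ distinct vertices $j_{s+1},\ldots,j_n$ in it. For each $i>s$, apply $\partial/\partial a_{i,j_i}$. This replaces the factor $\theta_i$ by $x_{j_i}$ and treats all other factors as constants. After multiplying by the variables of the remaining vertices of $\tau$, we get $w^2x_\tau\,\mu_1\cdots\mu_e\in\Tsq$. Lemma~\ref{lem-root} finishes the proof.
\end{proof}

We conclude by halving the exponent of $l$, as in \cite[Section 4]{KX}. Suppose that $g\in H^m$ and $Q_l(g)=0$. Let $b\geq0$ be minimal with $l^bg^2=0$, so that $b\leq n-2m$. Put $q=\lfloor b/2\rfloor$ and $w=l^qg$, and let $d=m+q$. If $2d=n$, then $b=2q$ and $w^2=0$. Otherwise $2d<n$ and $lw^2=l^{2q+1}g^2=0$. In both cases Lemma~\ref{lem-half} gives $w=0$. Then $l^qg^2=0$, so $q=b$ by minimality. This forces $b=0$ and $g=w=0$. \qed

\section{Squares on the moment curve} \label{sec-moment}

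In this section $K=\FF_2(t_1,\ldots,t_N)$. For $i\geq0$ let
\[ \lambda_i=t_1^ix_1+\cdots+t_N^ix_N.\]
We take $\theta_i=\lambda_{i-1}$, so that $\Theta=(\lambda_0,\ldots,\lambda_{n-1})$. These forms are a system of parameters by the Vandermonde determinant.

\subsection{A Lefschetz element}
We need a variant of anisotropy on the moment curve \cite{AHKKS} that involves the next form $\lambda_n$.

\begin{lemma} \label{lem-moment}
Let $2d<n$ and let $w\in H^d$ be nonzero. Then $\lambda_nw^2\neq0$. In particular, $w^2\neq 0$ and $\lambda_nw\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda_nw^2=0$, and lift $w$ to $\cA^d$. By (\ref{eq-product}),
\begin{equation} \label{eq-lambda}
w^2\lambda_0\lambda_1\cdots\lambda_n\in\Tsq.
\end{equation}
Among the indices $0,\ldots,n$ there are $r=\lceil n/2\rceil$ odd ones and $e=\lfloor n/2\rfloor+1$ even ones. Note that $e\geq r$ and $d+e\leq n$. We have
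\[ \frac{\partial\lambda_i}{\partial t_j}=\begin{cases} t_j^{i-1}x_j & \text{if $i$ is odd,}\\ 0 & \text{if $i$ is even.}\end{cases}\]

Let $\tau$ be a face with $e$ vertices, and let $\sigma\subset\tau$ have $r$ vertices. Apply $\prod_{j\in\sigma}\partial/\partial t_j$ to (\ref{eq-lambda}). In each nonzero term of the product rule, the $r$ derivatives act on $r$ different factors of odd index. The result is
\[ \det\big(t_j^{2i}\big)_{0\leq i<r,\ j\in\sigma}\cdot w^2x_\sigma\,\lambda_0\lambda_2\cdots\lambda_{2e-2}\in\Tsq.\]
Divide by the determinant and multiply by $x_{\tau\setminus\sigma}$. The maximal minors of the forms $\lambda_0,\lambda_2,\ldots,\lambda_{2e-2}$ are Vandermonde determinants in the $t_j^2$, so Lemma~\ref{lem-root} gives $w\in\Theta$. This is a contradiction.
\end{proof}

\begin{lemma} \label{lem-jacobian}
Let $2d<n$, and let $f_0,\ldots,f_{n-1}\in H^d$ satisfy
\begin{equation} \label{eq-jacobian}
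x_j\sum_{i=0}^{n-1}t_j^if_i=0\quad\text{in $H^{d+1}$ for $j=1,\ldots,N$.}
\end{equation}
Then all $f_i$ are zero.
\end{lemma}

\begin{proof}
If not, let $q$ be the largest index with $f_q\neq0$. Multiply (\ref{eq-jacobian}) by $t_j^{n-q}$ and sum over $j$. This gives
\[ \sum_{i=0}^{q}\lambda_{n-q+i}\,f_i=0.\]
For $i<q$ the form $\lambda_{n-q+i}$ is one of the parameters, so it vanishes in $H$. What remains is $\lambda_nf_q=0$, contradicting Lemma~\ref{lem-moment}.
\end{proof}

\subsection{Linear independence of squares}

\begin{theorem} \label{thm-squares}
Let $m\leq(n+1)/4$, and let $g_1,\ldots,g_h$ be monomials that form a basis of $H^m$. Then $g_1^2,\ldots,g_h^2\in H^{2m}$ are linearly independent over $K$. Consequently, for every extension field $F$ of $K$, each nonzero $g\in H^m_F$ has $g^2\neq0$.
\end{theorem}

\begin{proof}
We may assume that $m\geq1$. Then $2m\leq 2(2m-1)<n$. Let
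\[ V=\Big\{c\in K^{\oplus h} : \sum_{b=1}^h c_bg_b^2\in\Theta\Big\}.\]
We claim that $V$ is preserved by all $\partial/\partial t_j$. Given $c\in V$, write
\begin{equation} \label{eq-relation}
\sum_{b=1}^h c_bg_b^2=\sum_{i=0}^{n-1}\lambda_if_i\quad\text{in $\cA$, with $f_i\in\cA^{2m-1}$.}
\end{equation}

The $K$-linear derivation $D_j=x_j\,\partial/\partial x_j$ multiplies each monomial by a scalar. It therefore preserves $I_\Delta$ and acts on $\cA$. It annihilates the left hand side of (\ref{eq-relation}), whatever the coefficients $c_b$ are, and $D_j\lambda_i=t_j^ix_j$. Hence
\[ 0=x_j\sum_i t_j^if_i+\sum_i\lambda_iD_jf_i.\]
So the classes of the $f_i$ in $H^{2m-1}$ satisfy (\ref{eq-jacobian}). By Lemma~\ref{lem-jacobian}, all $f_i$ lie in $\Theta$.

Now apply $\partial/\partial t_j$ to (\ref{eq-relation}):
\[ \sum_b\frac{\partial c_b}{\partial t_j}\,g_b^2=\sum_i\frac{\partial\lambda_i}{\partial t_j}\,f_i+\sum_i\lambda_i\,\frac{\partial f_i}{\partial t_j}.\]
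Both sums on the right lie in $\Theta$. This proves the claim.

If $V\neq0$, then Lemma~\ref{lem-descent} provides a nonzero vector $(u_1^2,\ldots,u_h^2)\in V$ with $u_b\in K$. The element $\sum_b u_bg_b\in H^m$ is then nonzero and has square zero, which Lemma~\ref{lem-moment} forbids. Hence $V=0$.

Linear independence persists over $F$. If $g=\sum_b z_bg_b$ with $z_b\in F$ not all zero, then $g^2=\sum_b z_b^2g_b^2\neq0$.
\end{proof}

\section{Anisotropy in other characteristics} \label{sec-special}

We leave characteristic $2$ by lifting a monomial basis, following \cite[Section 5]{KX}.

\begin{lemma} \label{lem-basis}
Let $\theta_1,\ldots,\theta_n$ be linear forms over a commutative ring $B$. Let $\rho:B\to L$ be a homomorphism to a field of characteristic $2$ under which they become a system of parameters, and let $\cB$ be a basis of $H_L$ consisting of monomials. Then there is $P_1\in B$ with $\rho(P_1)\neq0$ such that:
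\begin{enumerate}
\item $\cB$ spans $H_{B[1/P_1]}$ as a $B[1/P_1]$-module;
\item for every homomorphism from $B[1/P_1]$ to a field $F$, the $\theta_i$ become a system of parameters over $F$, and $\cB$ is a basis of $H_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient of $\bigoplus_{d\leq n+1}H_B^d$ by the span of $\cB$ is a finitely generated $B$-module that vanishes after tensoring with $L$. By Nakayama's lemma it is annihilated by some $P_1\notin\ker\rho$. As $\cB$ has no element of degree $n+1$, the ring $H_{B[1/P_1]}$ vanishes in that degree and hence in all higher degrees. This proves (1).

It follows that $\cB$ spans $H_F$, so the $\theta_i$ are a system of parameters over $F$. The dimension of $H_F$ is the minimal number of generators of $\cA_F$ as a graded $F[\theta_1,\ldots,\theta_n]$-module. This is at least the rank of the module, which is the number of facets of $\Delta$. Since the number of facets equals $|\cB|$, we get (2).
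\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-half} in characteristic $0$]
Let $\kappa$ be the residue field of the given valuation of $k$. Extend this valuation to $K$ by assigning to a polynomial the least value of its coefficients. The valuation ring $B\subset K$ has residue field $L=\kappa(a_{i,j}:i>s)$, and part (1) of the theorem applies to $H_L$. Apply Lemma~\ref{lem-basis} to $B\to L$. The element $P_1$ is a unit because $B$ is local. So $\cB$ spans $H_B$ and is a basis of $H_K$. In particular, $H_B$ is free with basis $\cB$ and embeds in $H_K$.

Let $g\in H_K^m$ be nonzero. After dividing by a coordinate of least value, we may assume that $g\in H_B^m$ and that one of its coordinates is $1$. Then its image $\overline{g}\in H_L^m$ is nonzero, so $l^{n-2m}\overline{g}^2\neq0$. Therefore $l^{n-2m}g^2$ is nonzero in $H_B$, and hence in $H_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
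Let $B=\ZZ[a_{i,j}]$ and $L=\FF_2(t_1,\ldots,t_N)$, and define $\rho:B\to L$ by $\rho(a_{i,j})=t_j^{i-1}$. Take $\cB$ and $P_1$ as in Lemma~\ref{lem-basis}, and put $B'=B[1/P_1]$.

Fix $m\leq(n+1)/4$. Let $g_b$ and $g'_c$ run over the elements of $\cB$ of degrees $m$ and $2m$. Expressing the products of the $g_b$ through the $g'_c$ in $H_{B'}$, we find quadratic forms $q_c$ over $B'$ with
\[ \Big(\sum_b z_bg_b\Big)^2=\sum_c q_c(z)\,g'_c.\]
The $q_c$ define a closed subscheme $Z_m$ of the projective space over $B'$ with coordinates $z_b$. By Lemma~\ref{lem-basis}(2), for every homomorphism from $B'$ to a field $F$, the $F$-points of $Z_m$ lying over it are the nonzero square-zero elements of $H_F^m$ up to scaling.

The image of $Z_m$ in $\Spec B'$ is closed because projective space is proper. Theorem~\ref{thm-squares}, applied to the algebraic closure of $L$, shows that this image does not contain the point $\ker\rho$. Hence there is $P_2\in B$ with $\rho(P_2)\neq0$ that vanishes on the images of all $Z_m$ with $m\leq(n+1)/4$.

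Let $P=P_1P_2$. A matrix over $k$ at which $P$ does not vanish defines a homomorphism $B'\to k$ over which all these $Z_m$ are empty. This is the required property. Finally, $\rho(P)\neq0$ says that $P(t_j^{i-1})$, and therefore $P$ itself, is nonzero modulo $2$.
\end{proof}

\begin{rema}
For the parameters in Theorem~\ref{thm-main}, a nonzero $g\in H^m$ has $g^q\neq0$ whenever $4\lceil q/2\rceil m\leq n+1$. Indeed, if $u\leq q$ were minimal with $g^u=0$, then $g^{\lceil u/2\rceil}$ would be a nonzero element of degree at most $(n+1)/4$ with square zero.
\end{rema}

\section{The range of degrees} \label{sec-range}

\subsection{Upper bounds}
Square-zero elements can be produced by comparing dimensions.

\begin{prop} \label{prop-upper}
Let $\Delta$ be a homology sphere over $k$. In each of the following cases $H^m$ contains a nonzero element with square zero.
\begin{enumerate}
\item The field $k$ is algebraically closed, $H$ is defined by any system of parameters over $k$, and $h_m>h_{2m}$.
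\item The field $k$ is perfect of characteristic $2$, $H$ is defined over $K=k(a_{i,j}:i>n-r)$ by a system of parameters whose first $n-r$ members have coefficients in $k$ and whose last $r$ members are generic, and
\[ h_m>\sum_{i=0}^r\binom{r}{i}h_{2m-i}.\]
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), the condition $g^2=0$ consists of $h_{2m}$ homogeneous equations in $h_m$ unknowns, so it has a nonzero solution.

In case (2), consider the ideal
\[ J=(\theta_1,\ldots,\theta_{n-r},\theta_{n-r+1}^2,\ldots,\theta_n^2)\subset\Theta.\]
It is generated by a regular sequence, so the sum in the statement is the dimension of $(\cA/J)^{2m}$. Let $g_b$ be a monomial basis of $H^m$. Then the space of vectors $c$ with $\sum_b c_bg_b^2\in J$ is nonzero. It is preserved by the derivations $\partial/\partial a_{i,j}$ with $i>n-r$, because these annihilate the generators of $J$. By Lemma~\ref{lem-descent} it contains a nonzero vector $(u_b^2)$, and $\sum_b u_bg_b$ is the required element.
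\end{proof}

\begin{coro} \label{cor-sharp}
Fix $n$ and $m\leq n/2$, and let $\Delta$ be the boundary of a cyclic $n$-polytope with sufficiently many vertices. Then the inequality in Proposition~\ref{prop-upper}(1) holds if $3m>n$, and the one in (2) holds if $3m>n+r$. In particular, Theorem~\ref{thm-main} does not extend to any $m>n/3$, and for $n=2m$ Theorem~\ref{thm-half}(1) does not extend to more than $m$ constant parameters.
\end{coro}

\begin{proof}
For $d\leq n/2$ the number $h_d=h_{n-d}=\binom{N-n+d-1}{d}$ is a polynomial in $N$ of degree $d$. If $3m>n+r$ and $0\leq i\leq r$, then $h_{2m-i}=h_{n-2m+i}$ has degree less than $m$. This proves the inequality in (2), and the one in (1) is the case $r=0$. For $n=2m$ the condition $3m>n+r$ reads $r<m$. In degrees above $n/2$ all squares vanish.
\end{proof}

\subsection{Strongly edge decomposable spheres}
From now on $k$ is algebraically closed, and all homology spheres and rings are taken over $k$.

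Suppose that $\{1,2\}$ is an edge of $\Delta$. Let $\Delta_0$ consist of the faces that contain neither $1$ nor $2$, and let
\[ \Lambda_j=\{\tau\in\Delta_0 : \tau\cup\{j\}\in\Delta\},\qquad j=1,2.\]
The edge satisfies the \emph{link condition} if $\Lambda_1\cap\Lambda_2=\Link\{1,2\}$. Its \emph{contraction} is the union of $\Delta_0$ with a cone over $\Lambda_1\cup\Lambda_2$. A homology sphere of dimension $n-1$ is \emph{strongly edge decomposable} if it is the boundary of a simplex, or if it has an edge satisfying the link condition whose link and contraction are strongly edge decomposable spheres of dimensions $n-3$ and $n-1$. The complex $\{\emptyset\}$ counts as the boundary of a point.

The Lefschetz property for such spheres was proved by Babson and Nevo \cite{BN} in characteristic $0$ and by Murai \cite{Murai} in any characteristic. We use Murai's degeneration, and observe that it also controls squares.

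\begin{proof}[Proof of Theorem~\ref{thm-sed}]
Fix $m\leq n/3$. We will repeatedly use the following openness property. Suppose that a family of Artinian graded quotients of a polynomial ring over a variety has constant Hilbert function, and let $w$ be a homogeneous polynomial that depends regularly on the point of the variety. Then the points at which $wg^2\neq0$ for all nonzero $g$ of a given degree form an open set. Indeed, the graded pieces are vector bundles, and the complement of this set is the image of a closed subset of a projective bundle. In particular, it suffices to find one choice of parameters and of $\ell$ that works.

We use induction on the number of vertices. For the boundary of a simplex, $H=k[x]/(x^{n+1})$ and we take $\ell=x$. Otherwise, let $\{1,2\}$ be an edge as in the definition, with link $\Lambda$ and contraction $\Delta'$. Let $I_0,I_1,I_2\subset k[x_3,\ldots,x_N]$ be the Stanley-Reisner ideals of $\Delta_0,\Lambda_1,\Lambda_2$. The link condition says that $I_\Delta$ is generated by $I_0$, $x_1I_1$ and $x_2I_2$. For $\epsilon\in k$ consider the ideal
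\[ J_\epsilon=\big(I_0,\ yI_1,\ (y+\epsilon z)I_2,\ z(I_1\cap I_2)\big)\subset S=k[y,z,x_3,\ldots,x_N].\]
For $\epsilon\neq0$ the last group of generators is redundant, and the substitution $x_1=y$, $x_2=y+\epsilon z$ identifies $S/J_\epsilon$ with $\cA(\Delta)$. The ideal $J_0$ is the Stanley-Reisner ideal of the complex
\[ \Gamma=\Delta'\cup\Sigma,\]
where $z$ is the new vertex of $\Delta'$, and $\Sigma$ is the join of $\Lambda$ with the edge $\{y,z\}$. The complexes $\Gamma$ and $\Delta$ have the same face numbers, by inclusion-exclusion for $\Lambda_1$ and $\Lambda_2$. Since $\Sigma$ is the star of $y$ in $\Gamma$, there is an exact sequence of $S$-modules
\[ 0\longrightarrow\cA(\Sigma)(-1)\stackrel{y}{\longrightarrow}\cA(\Gamma)\longrightarrow\cA(\Delta')\longrightarrow0.\]
The outer terms are Cohen-Macaulay of dimension $n$. Hence so is the middle one, and for a system of parameters of $\cA(\Gamma)$ we get an exact sequence
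\begin{equation} \label{eq-exact}
0\longrightarrow H(\Sigma)(-1)\stackrel{y}{\longrightarrow}H(\Gamma)\longrightarrow H(\Delta')\longrightarrow0.
\end{equation}

All rings $S/J_\epsilon$ are thus Cohen-Macaulay with the same Hilbert function. The triples $(\epsilon,\theta,\ell)$ for which $\theta$ is a system of parameters of $S/J_\epsilon$ form an open subset of an affine space. By the openness property on this irreducible variety, it suffices to prove the assertion of the theorem for $\Gamma$.

We claim that general linear forms $\theta_1,\ldots,\theta_n,\ell\in S$ satisfy:
\begin{enumerate}
\item $\ell^{n-3m}g^2\neq0$ for all nonzero $g\in H^m(\Delta')$;
\item $y\,\ell^{n-3m}u^2\neq0$ for all nonzero $u\in H^{m-1}(\Sigma)$.
\end{enumerate}
Both conditions are open, so we only need an example for each. For (1) this is the induction hypothesis. Condition (2) is vacuous if $m=0$. If $m\geq1$, apply the induction hypothesis to $\Lambda$ in degree $m-1$. It provides parameters $\theta_1,\ldots,\theta_{n-2}$ and a form $\ell$ in $x_3,\ldots,x_N$ for which the exponent is
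\[ (n-2)-3(m-1)=n-3m+1.\]
Complete them by $\theta_{n-1}=y-\ell$ and $\theta_n=z$. Then $H(\Sigma)=H(\Lambda)$ and $y$ acts as $\ell$, so (2) holds.

Now suppose that $g\in H^m(\Gamma)$ and $\ell^{n-3m}g^2=0$. By (1), the image of $g$ in $H(\Delta')$ is zero. So (\ref{eq-exact}) gives $g=yu$ with $u\in H^{m-1}(\Sigma)$. The injective map in (\ref{eq-exact}) sends $y\,\ell^{n-3m}u^2$ to $\ell^{n-3m}g^2=0$. By (2) we get $u=0$, and hence $g=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adiprasito}
K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem{AH}
K.~Adiprasito and J.~Hakavuori, \emph{Of links and rings}, arXiv:2612.37506.

\bibitem{AHKKS}
K.~Adiprasito, K.~Hou, D.~Kiyohara, D.~Koizumi and M.~Stephenson, \emph{$p$-anisotropy on the moment curve for homology manifolds and cycles}, Combinatorica \textbf{45} (2025), article 65.

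\bibitem{AKOPP1}
K.~Adiprasito, E.~Katz, R.~Oba, S.~A. Papadakis and V.~Petrotou, \emph{Frobenius identities for the volume map on Cohen--Macaulay rings}, arXiv:2605.02479.

\bibitem{AKOPP2}
K.~Adiprasito, E.~Katz, R.~Oba, S.~A. Papadakis and V.~Petrotou, \emph{Parseval-Rayleigh theory and Lefschetz properties of $F$-pure rings}, arXiv:2612.41352.

\bibitem{APP}
K.~Adiprasito, S.~A. Papadakis and V.~Petrotou, \emph{Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.

\bibitem{BN}
E.~Babson and E.~Nevo, \emph{Lefschetz properties and basic constructions on simplicial spheres}, J. Algebraic Combin. \textbf{31} (2010), 111--129.

\bibitem{KLS}
K.~Karu, M.~Larson and A.~Stapledon, \emph{Differential operators, anisotropy, and simplicial spheres}, arXiv:2412.04561.

\bibitem{KX}
K.~Karu and E.~Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. \textbf{6} (2023), 1313--1330.

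\bibitem{Murai}
S.~Murai, \emph{Algebraic shifting of strongly edge decomposable spheres}, J. Combin. Theory Ser. A \textbf{117} (2010), 1--16.

\bibitem{Nevo}
E.~Nevo, \emph{Higher minors and Van Kampen's obstruction}, Math. Scand. \textbf{101} (2007), 161--176.

\bibitem{PP}
S.~A. Papadakis and V.~Petrotou, \emph{The characteristic $2$ anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{StanleyHL}
R.~P. Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. \textbf{35} (1980), 236--238.

\bibitem{StanleyBook}
R.~P. Stanley, \emph{Combinatorics and commutative algebra}, second edition, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
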